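\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\cl}{\mathrm{cl}}

\begin{document}

\title[A short proof of Fresse's criteria]{A short proof of Fresse's criteria
for Springer fibers of hook, two-row and two-column type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fresse determined which coordinate flags lie in a given component of a
Springer fiber of hook, two-row or two-column type. He gave two criteria, one
by dominance of Young diagrams and one by insertion algorithms. We give a
short elementary proof of both. The main step is in the two-column case: every
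crossing of an arc diagram has a resolution which preserves the dominance
relations. This follows from two counting identities.
\end{abstract}

\maketitle

\section{Introduction}

Let $u$ be a nilpotent endomorphism of $V=\mathbb{C}^n$. Its \emph{Springer
fiber} $\B_u$ is the projective variety of complete flags
$F=(V_0\subset\dots\subset V_n)$ such that $uV_i\subset V_i$ for all $i$.
Its irreducible components are defined as closures, and it is hard in general
to decide whether a given flag lies in one of them. For the coordinate flags
of a Jordan basis and three families of Jordan forms, L.~Fresse \cite{F1}
settled this question. The purpose of this article is to simplify the proof
of his theorem.

\subsection{The components of $\B_u$}\label{s-components}

Let $Y(u)$ be the Young diagram whose row lengths are the sizes of the Jordan
blocks of $u$. For a standard tableau $T$ of this shape, let $\B_u^T$ consist
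of the flags $F\in\B_u$ such that, for every $i$, the entries $1,\dots,i$ of
$T$ fill the diagram $Y(u_{|V_i})$. By Spaltenstein's theorem
\cite[II.5]{Sp}, the closures $\K^T=\overline{\B_u^T}$ are the irreducible
components of $\B_u$. In particular,
\begin{equation}\label{maximal}
\text{if $X$ is closed and irreducible and $\B_u^T\subset X\subset\B_u$,
then $X=\K^T$.}
\end{equation}

\subsection{The flags $F_\tau$ and the theorem}\label{s-statement}

A \emph{row-standard tableau} $\tau$ is a numbering of $Y(u)$ by $1,\dots,n$
with increasing rows. A basis $(e_1,\dots,e_n)$ of $V$ is a
\emph{$\tau$-basis} if $ue_b=e_a$ whenever $a$ is the left neighbor of $b$ in
$\tau$, and $ue_b=0$ whenever $b$ is in the first column. Let
$\Z_\tau\subset\B_u$ be the set of flags $(\langle e_1,\dots,e_i\rangle)_i$
given by $\tau$-bases. Fix a Jordan basis indexed by the boxes of $Y(u)$, on
which $u$ acts by shifting to the left. Numbered according to $\tau$, it
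becomes a $\tau$-basis, whose flag is denoted by $F_\tau$. The $F_\tau$ are
the points of $\B_u$ fixed by the diagonal torus.

Let $I$ be an interval of $\{1,\dots,n\}$. Count the elements of $I$ in each
row of $\tau$ and sort these numbers: they are the row lengths of a diagram
$Y_I(\tau)$. The entries of $T$ belonging to $I$ form a skew tableau; let
$Y_I^T$ be the shape of its rectification by jeu de taquin. Write
$\tau\preceq T$ if $Y_I(\tau)\preceq Y_I^T$ for all $I$. Here $Y\preceq Y'$
is the dominance order: for each $p$, the first $p$ rows of $Y$ contain at
most as many boxes as those of $Y'$.

Suppose that $Y(u)$ is a hook (at most one row is longer than $1$), or has at
most two rows, or has at most two columns. For each of these types,
\cite[\S6]{F1} defines an algorithm which tries to rebuild $\tau$ under the
control of $T$. We recall the algorithms in section \ref{s-constr}. The pair
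$(\tau,T)$ is \emph{constructible} if the algorithm does not fail.

\begin{theorem}[Fresse {\cite[\S\S5--6]{F1}}]\label{main}
Let $Y(u)$ be of hook, two-row or two-column type. For $\tau$ row-standard
and $T$ standard, both of shape $Y(u)$, the following are equivalent:
\begin{itemize}
\item[(i)] $F_\tau\in\K^T$;
\item[(ii)] $\tau\preceq T$;
\item[(iii)] $(\tau,T)$ is constructible.
\end{itemize}
\end{theorem}

We translate (ii) into a condition on arcs (section \ref{s-arcs}), and show
that this condition is equivalent to (i) (section \ref{s-geom}) and to (iii)
(section \ref{s-constr}). Apart from Spaltenstein's theorem, the only result
quoted is Schensted's theorem on the length of the first row. The
applications to intersections of components in \cite[\S\S7--8]{F1} are not
discussed here.

\subsection{Earlier work}

In \cite{F1}, the implication (i)$\Rightarrow$(ii) comes from van Leeuwen's
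geometric interpretation of jeu de taquin \cite{vL}. The converse uses
Vargas's theorem \cite{V} for hooks, an induction theorem and
Sch\"utzenberger duality for two rows, and \cite[\S2]{F2} for two columns.

The first two cases are the easy ones, and the ideas we use for them are
known. The description of the components in \ref{s-hook} is Vargas's.
Condition (R) below was found by Stroppel and Webster \cite[\S2]{SW}, building
on Fung's iterated $\mathbb{P}^1$-bundles \cite{Fung}, and the map $\pi$ of
\ref{s-row} also occurs in \cite[\S2]{SW}. We derive what we need directly
from \eqref{maximal}.

The difficulty lies in the two-column case. The proof in \cite{F2} selects a
particular exchange of entries of $\tau$ through several minimality
conditions, then checks case by case that dominance survives. Another route
is to find a dense orbit in $\K^T$ and apply Melnikov's description of the
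closures of Borel orbits of square-zero matrices \cite{M1,M2}. That
description was extended by Boos and Reineke \cite{BR}, using Zwara's
theorems on degenerations of modules; see also Bender and Perrin
\cite[\S7]{BP}. The rank condition (C) and the elementary degenerations of
Lemma \ref{degenerate} come from \cite{M1,M2,F2}.

Our main contribution is Lemma \ref{uncross}, which applies to an
\emph{arbitrary} crossing. With it, one needs no selection rule, no
classification of orbits and no dimension count. Its proof borrows a device
from combinatorial optimization, the comparison of two tight sets, familiar
from the Okamura--Seymour theorem on paths in planar graphs \cite{OS}. Our
second contribution is a formula for the indices in the two-column algorithm.
It gives a complete proof of (ii)$\Leftrightarrow$(iii) in that case, where
the argument in \cite{F1} omits the technical verifications. The formula
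rests on a recursion for queues of the kind introduced by Lindley \cite{L}.

\subsection{Notation}

We write $[a,b]=\{a,\dots,b\}$ and $(i,j]=\{i+1,\dots,j\}$. The size of a set
$A$ is $\#A$. For a statement $P$, the number $\chi(P)$ is $1$ if $P$ holds
and $0$ otherwise. If $Y(u)$ is of several of the three types, we fix any one
of them.

\section{Dominance in terms of arcs}\label{s-arcs}

\subsection{The arcs of $\tau$ and of $T$}\label{s-defarcs}

An \emph{arc of $\tau$} is a pair $(a,b)$ such that $a$ is the left neighbor
of $b$. Let $r_\tau(I)$ count the arcs with both ends in $I$. Clearly
$Y_I(\tau)$ has $\#I-r_\tau(I)$ rows, and $u$ has rank $r_\tau(i,j]$ on
$V_j/V_i$ for every $F\in\Z_\tau$.

The \emph{arcs of $T$} are defined differently. In the hook case they are the
pairs $(a-1,a)$ with $a>1$ in the first row. In the two-row (resp.\
two-column) case, call the entries of the first row (resp.\ column) of $T$
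\emph{opening} and the others \emph{closing}. Read $1,\dots,n$ in order, and
join each closing entry by an arc to the latest opening entry not yet joined.
There is one because $T$ is standard. As for parentheses,
\begin{equation}\label{nested}
\text{if $(a,b)$ is an arc of $T$, then $[a+1,b-1]$ is a union of arcs of
$T$.}
\end{equation}
Let $\op(I)$ and $\cl(I)$ count the opening and closing entries in $I$. In
all three cases, $r_T(I)$ counts the arcs of $T$ with both ends in $I$. The
next two lemmas are standard facts.

\begin{lemma}\label{minimum}
In the two-row and two-column cases,
\[
r_T(i,j]=\min_{i\le k\le j}\bigl(\op(i,k]+\cl(k,j]\bigr).
\]
\end{lemma}

\begin{proof}
Every arc in $(i,j]$ opens in $(i,k]$ or closes in $(k,j]$, which gives
$\le$. Let $k$ be the largest entry of $(i,j]$ joined to an entry $\le i$, or
$k=i$ if there is none. By \eqref{nested}, the opening entries of $(i,k]$
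have their partners in $(i,k]$. By this and the choice of $k$, the closing
entries of $(k,j]$ have their partners in $(k,j]$. So equality holds for this
$k$.
\end{proof}

\begin{lemma}\label{shape}
The number $\#I-r_T(I)$ is the length of the first row of $Y_I^T$ in the
two-row case, and of its first column in the other two cases.
\end{lemma}

\begin{proof}
By Schensted's theorem \cite[\S\S2.1, 3.1]{Ful}, the first row of the
rectification is as long as a longest increasing subword of the row reading
word. Thus its length is the largest size of a subset of $I$ along which the
row number in $T$ weakly decreases. The same holds for columns, since jeu de
taquin commutes with transposition.

Let $I=(i,j]$ be nonempty. In the two-row and two-column cases, the subsets
in question consist of closing entries followed by opening entries. Their
largest size is $\max_k(\cl(i,k]+\op(k,j])$, and Lemma \ref{minimum} applies.
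In the hook case they are the subsets whose elements, except perhaps the
smallest, lie in the first column. A largest one is obtained by removing from
$I$ the first-row entries greater than $i+1$, and there are $r_T(I)$ of
these.
\end{proof}

\subsection{Translation of the relation $\tau\preceq T$}\label{s-translate}

In the hook case, let $1=a_1<\dots<a_s$ and $b_1<\dots<b_s$ be the first rows
of $T$ and $\tau$ respectively.

\begin{proposition}\label{translate}
In the hook, two-row and two-column cases respectively, $\tau\preceq T$ is
equivalent to:
\begin{itemize}
\item[(H)] $b_{q-1}<a_q\le b_q$ for $q=2,\dots,s$;
\item[(R)] every arc of $T$ has one end in each row of $\tau$;
\item[(C)] $r_\tau(I)\le r_T(I)$ for every interval $I$.
\end{itemize}
\end{proposition}

\begin{proof}
Both $Y_I(\tau)$ and $Y_I^T$ have $\#I$ boxes and are contained in $Y(u)$.
Among hooks, or two-column diagrams, of a given size, the dominant one has
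the shorter first column. By Lemma \ref{shape}, $\tau\preceq T$ is therefore
equivalent to (C) in these two cases.

For hooks, (H) says that the arc $(a_q-1,a_q)$ lies in $[b_{q-1},b_q]$, so it
implies (C). Conversely, (C) for $[1,b_q]$ gives $a_q\le b_q$, and (C) for
$[b_{q-1},n]$ gives $b_{q-1}<a_q$.

In the two-row case, Lemma \ref{shape} shows that $\tau\preceq T$ if and only
if each row of $\tau$ contains at least $r_T(I)$ elements of each $I$. This
follows from (R), as the arcs are disjoint. Conversely, suppose that it holds
and let $(a,b)$ be an arc of $T$. By \eqref{nested}, both $[a,b]$ and
$[a+1,b-1]$ are shared equally by the rows of $\tau$. Hence $a$ and $b$ are
in different rows.
\end{proof}

\section{Equivalence of $F_\tau\in\K^T$ and $\tau\preceq T$}\label{s-geom}

\subsection{The hook case}\label{s-hook}

Write $V=L\oplus M$, where $L$ is spanned by the basis vectors of the first
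row and $M\subset\ker u$ by the others. Let $L_q$ be the unique $u$-stable
subspace of $L$ of dimension $q$. Let $X$ be the closed set of complete flags
such that
\[
L_{q-1}\subset V_{a_q-1}\subset L_{q-1}\oplus M\qquad(q=2,\dots,s).
\]
The subspaces $V_{a_q-1}\cap M$ form an arbitrary partial flag of $M$ with
prescribed dimensions. So $X$ is a bundle over a partial flag variety whose
fiber is a product of flag varieties, and $X$ is irreducible. Moreover
$X\subset\B_u$, because $u$ maps each term of
$0\subset V_{a_2-1}\subset\dots\subset V_{a_s-1}\subset V$ into the preceding
one.

Let $F\in\B_u^T$. Then $uV_{a_q-1}$ and $uV_{a_q}$ are $u$-stable subspaces
of $L$ of dimensions $q-2$ and $q-1$. Hence
\[
L_{q-1}=uV_{a_q}\subset V_{a_q-1}\subset u^{-1}L_{q-2}=L_{q-1}\oplus M .
\]
By \eqref{maximal}, $X=\K^T$. Finally, $F_\tau\in X$ means that, for each
$q\ge2$, exactly $q-1$ of $b_1,\dots,b_s$ are smaller than $a_q$. This is
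(H). \qed

\subsection{The two-row case}\label{s-row}

We use induction on $n$. If the second row is empty, then $\B_u$ is a point
and $T$ has no arc. Otherwise let $b$ be the smallest closing entry, so that
$(b-1,b)$ is an arc. Delete $b-1$ and $b$ from their rows in $T$, close the
gaps, and lower the larger entries by $2$. This gives a standard tableau
$\bar T$ for $\bar u=u_{|uV}$, whose arcs are the other arcs of $T$,
renumbered.

Consider the closed set $P=\{F\in\B_u:uV_b\subset V_{b-2}\}$. Since
$\dim\ker u=2$, every $F\in P$ satisfies $\ker u\subset V_b$ and
$uV_b=V_{b-2}$. We obtain a map
\[
\pi:P\to\B_{\bar u},\qquad
F\mapsto(V_0,\dots,V_{b-2},uV_{b+1},\dots,uV_n).
\]
Over a flag $(W_i)$ we have $V_i=W_i$ for $i\le b-2$ and $V_i=u^{-1}W_{i-2}$
for $i\ge b$, while $V_{b-1}$ is arbitrary between its two neighbors. Thus
$\pi$ is a $\mathbb{P}^1$-bundle.

Let $F\in\B_u^T$. Then $u$ has the same rank on $V_{b-1}$ and $V_b$, so
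$uV_b=uV_{b-1}\subset V_{b-2}$ and $F\in P$. For $i\ge b$, passing from $V_i$
to $uV_i$ shortens both Jordan blocks by one, so
$\pi(F)\in\B_{\bar u}^{\bar T}$. By \eqref{maximal},
$\K^T=\pi^{-1}(\K^{\bar T})$.

Now $F_\tau\in P$ if and only if $b-1$ and $b$ lie in different rows of
$\tau$. In that case $\pi(F_\tau)=F_{\bar\tau}$, where $\bar\tau$ is obtained
by the same deletion, and the Jordan basis of $uV$ is that of $V$ without the
last vector of each row. By induction, $F_\tau\in\K^T$ is equivalent to (R).
\qed

\subsection{The two-column case}\label{s-column}

For $a$ in the first column of $\tau$, let $\omega(a)$ be its right neighbor,
or $\infty$ if it has none. We write each row as a pair $(a,\omega(a))$. The
symbol $\infty$ lies in no interval.

A \emph{crossing} of $\tau$ is a pair of rows $(a,c)$, $(b,d)$ with
$a<b<c<d\le\infty$. Its two \emph{resolutions} are the row-standard tableaux
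of shape $Y(u)$ obtained by replacing these rows as follows:
\[
\tau':\ (a,b),\ (c,d);\qquad\qquad \tau'':\ (b,c),\ (a,d).
\]
Call $I\cap\{a,b,c,d\}$ the \emph{trace} of an interval $I$. Then
\begin{equation}\label{trace}
\begin{aligned}
r_{\tau'}(I)&=r_\tau(I)+\chi(\text{the trace is $\{a,b\}$ or $\{c,d\}$}),\\
r_{\tau''}(I)&=r_\tau(I)+\chi(\text{the trace is $\{b,c\}$}).
\end{aligned}
\end{equation}

\begin{lemma}\label{degenerate}
We have $\Z_\tau\subset\overline{\Z_{\tau'}}\cap\overline{\Z_{\tau''}}$.
\end{lemma}

\begin{proof}
In a $\tau$-basis, replace $(e_a,e_b,e_c,e_d)$ by
\[
(te_a,\ e_b+te_c,\ e_b,\ e_d)\qquad\text{or}\qquad
(e_a+te_b,\ e_a,\ e_c,\ e_c+te_d),
\]
omitting the last vector if $d=\infty$. For $t\ne0$ we get a $\tau'$-basis
and a $\tau''$-basis respectively. Both flags tend to the original flag as
$t\to0$.
\end{proof}

\begin{lemma}\label{uncross}
If $\tau$ satisfies {\rm(C)}, then every crossing of $\tau$ has a resolution
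which satisfies {\rm(C)}.
\end{lemma}

\begin{proof}
Suppose that neither resolution does. By \eqref{trace}, $r_\tau$ and $r_T$
agree on an interval with trace $\{b,c\}$, and on an interval with trace
$\{a,b\}$ or $\{c,d\}$. These intervals meet and neither contains the other.
So, in some order, they are $AB$ and $BC$, where $A,B,C$ are consecutive
intervals and juxtaposition denotes union.

For $\sigma\in\{\tau,T\}$, let $x_\sigma$ be the number of arcs of $\sigma$
from $A$ to $C$, and $y_\sigma$ the number of points of $B$ which $\sigma$
does not join to a point of $ABC$. Counting arcs gives
\begin{align*}
x_\sigma&=r_\sigma(ABC)+r_\sigma(B)-r_\sigma(AB)-r_\sigma(BC),\\
y_\sigma&=\#B+r_\sigma(A)+r_\sigma(C)-r_\sigma(AB)-r_\sigma(BC).
\end{align*}
The subtracted terms are the same for $\tau$ and $T$, so (C) yields
$x_T\ge x_\tau$ and $y_T\ge y_\tau$. Now either $(a,b,c)\in A\times B\times C$
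and $d\notin ABC$, or $(b,c,d)\in A\times B\times C$ and $a\notin ABC$. Either
way $x_\tau,y_\tau\ge1$. Thus an arc of $T$ goes from $A$ to $C$, while some
point of $B$ is not joined by $T$ to a point of $ABC$. This contradicts
\eqref{nested}.
\end{proof}

\begin{proof}[Proof that $F_\tau\in\K^T$ is equivalent to {\rm(C)}]
Assume (C). Resolve crossings one after another, keeping (C) by Lemma
\ref{uncross}. Each step increases $\sum_I r_\tau(I)$ by \eqref{trace}, so we
reach a tableau $\sigma$ with no crossing. By Lemma \ref{degenerate},
$F_\tau\in\overline{\Z_\sigma}$. Let $(a,c)$ be an arc of $\sigma$. As there
is no crossing, $[a,c]$ is a union of arcs of $\sigma$. By (C) it is also a
union of arcs of $T$, so $c$ is closing. Hence the second columns of $\sigma$
and $T$ have the same entries. It follows that $\Z_\sigma\subset\B_u^T$, and
$F_\tau\in\K^T$.

Conversely, let $F\in\B_u^T$. For all $k$ we have $\dim uV_k=\cl(0,k]$ and
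$\dim(V_k\cap\ker u)=\op(0,k]$. Also $uV_k\subset V_k\cap\ker u$, since
$u^2=0$. So for $i\le k\le j$, the rank of $u$ on $V_j/V_i$ is at most
\[
\dim\frac{V_k\cap\ker u}{V_i\cap\ker u}+\dim\frac{uV_j}{uV_k}
=\op(i,k]+\cl(k,j].
\]
By Lemma \ref{minimum}, this rank is at most $r_T(i,j]$. That is a closed
condition on $F$, so it holds on $\K^T$. For $F=F_\tau$ it is (C).
\end{proof}

\begin{example}
Let $T$ have rows $(1,2),(3,4),(5)$, so that its arcs are $(1,2)$ and
$(3,4)$. Let $\tau$ have rows $(1,4),(3,5),(2,\infty)$. For the crossing
$1<3<4<5$, the resolution $\tau'$ violates (C) on $[4,5]$. We therefore take
$\tau''$, with rows $(3,4),(1,5),(2,\infty)$. The first resolution of
$1<2<5<\infty$ then gives $(3,4),(1,2),(5,\infty)$, whose columns have the
same entries as those of $T$.
\end{example}

\section{Constructible pairs}\label{s-constr}

Each algorithm of \cite[\S6]{F1} starts from an empty array. At step
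$j=1,\dots,n$ it writes $j$ in the row $p_j$ which $j$ occupies in $\tau$,
and may move entries within their rows. We recall the rules and prove that
success is equivalent to (R), (C) or (H). By Proposition \ref{translate},
this completes the proof of Theorem \ref{main}.

\subsection{The two-row algorithm}

If $j$ is opening, it is written in a new last column. If $j$ is closing, the
algorithm fails when the last column is occupied in row $p_j$. Otherwise,
call \emph{strips} the maximal horizontal runs of boxes occupied before step
$j$. The entry $j$ is placed just after the last strip of row $p_j$, and the
first entry of each strip not starting in column $1$ is moved to just after
the preceding strip of its row. An entry with no strip to follow goes to
column $1$.

\begin{proof}[Proof that success is equivalent to {\rm(R)}]
We check by induction that the array consists of full columns followed by
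columns with a single entry, and that the row numbers $w_1,\dots,w_h$ of
these single entries are the $p_a$, where $a$ runs in order over the opening
entries read but not yet joined.

An opening step preserves this. At a closing step $j$, the number $w_h$ is
the row in $\tau$ of the partner of $j$. So the step fails exactly when the
arc ending at $j$ violates (R). If it does not fail, cut $w_1\dots w_h$ into
maximal constant runs. The first column of each run receives an entry in its
empty box and, except for the first run, loses its old entry. Thus one more
column becomes full, and the remaining single entries lie in rows
$w_1,\dots,w_{h-1}$, as required.
\end{proof}

\subsection{The two-column algorithm}\label{s-queue}

The array has two columns. Each row carries an index, initially $\infty$,
with $\infty\pm1=\infty$. An entry in the second column is \emph{waiting} if
the box on its left is empty. At step $j$, let $\varphi$ be the index of row
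$p_j$. The algorithm fails if the second box of that row is occupied
(\emph{first failure}). Otherwise $j$ is written there, and then:
\begin{itemize}
\item If $j$ is closing, every index smaller than $\varphi$ is raised by $1$.
\item If $j$ is opening, the algorithm fails when $\varphi=0$ (\emph{second
failure}). Otherwise every index $\ge\varphi$ is lowered by $1$. The waiting
entry $a$ with smallest $\omega(a)$, the highest one in case of a tie, then
moves to the first column, and its row gets index $0$.
\end{itemize}

\begin{proof}[Proof that success is equivalent to {\rm(C)}]
We first describe the moves without regard to failure. At time $k=1,\dots,n$,
the entry $k$ joins a queue if it is in the first column of $\tau$. Then, if
$k$ is opening and the queue is not empty, the member $a$ chosen by the above
rule leaves, and we set $t(a)=k$. Put $t(a)=\infty$ if $a$ never leaves. Until
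the algorithm fails, the queue is the set of waiting entries. For
$0\le k\le j\le n$, set
\[
m(k,j)=\#\{a:t(a)>k,\ \omega(a)\le j\},\qquad
\Delta_j(k)=\cl(k,j]-m(k,j).
\]
We have $m(0,j)=r_\tau(0,j]$. Just before the possible departure at time $k$,
the queue has $m(k-1,j)-r_\tau(k,j]$ members with $\omega(a)\le j$, and they
have priority over the others. Hence
\[
m(k,j)=\max\bigl(m(k-1,j)-\op(k-1,k],\ r_\tau(k,j]\bigr)
=\max_{0\le i\le k}\bigl(r_\tau(i,j]-\op(i,k]\bigr),
\]
the second equality following by induction on $k$. By Lemma \ref{minimum},
(C) holds if and only if all the functions $\Delta_j$ are nonnegative.

Let $g_j(x)=\min_{0\le k<x}\Delta_j(k)$ for $1\le x\le j+1$, and
$g_j(0)=\infty$. It remains to prove the following.

\smallskip\noindent
\textbf{Claim.} \emph{The first $j$ steps succeed if and only if
$\Delta_0,\dots,\Delta_j\ge0$. In that case, after step $j$, the row
$(a,\omega(a))$ has index $g_j(t(a))$ if $t(a)\le j$, and $\infty$
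otherwise.}
\smallskip

This is clear for $j=0$. Assume it for $j-1$; we may suppose that the first
$j-1$ steps succeed. Then $\Delta_{j-1}(j-1)=-m(j-1,j-1)$ is nonnegative,
hence zero. Let $\varepsilon=\chi(j\text{ is closing})$. Put $y=t(a)$ if
$j=\omega(a)$, and $y=0$ if $j$ is in the first column of $\tau$. Then
\begin{equation}\label{update}
\Delta_j(k)=\Delta_{j-1}(k)+\varepsilon-\chi(k<y)\quad(k<j),\qquad
\Delta_j(j)=-\chi(j<y).
\end{equation}

The first failure occurs exactly when $y\ge j$. If $y>j$, then
$\Delta_j(j)=-1$. If $y=j$, then $j$ is opening and $\Delta_j(j-1)=-1$. So
the claim holds in this case.

Suppose that $y<j$. Then $\Delta_j(j)=0$ and $\varphi=g_{j-1}(y)$. Lowering
an integer sequence by $1$ on $k<y$ lowers its minimum over $k<x$ exactly
when that minimum is at least the minimum over $k<y$. So \eqref{update} gives
\[
g_j(x)=g_{j-1}(x)+\varepsilon-\chi\bigl(g_{j-1}(x)\ge\varphi\bigr)
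\qquad(1\le x\le j),
\]
which is the rule for updating the finite indices. Since $g_{j-1}(j)=0$, we
get $g_j(j)=\varepsilon-\chi(\varphi=0)$. Hence $\Delta_j$ takes a negative
value exactly when the second failure occurs.

Finally, let $j$ be opening and suppose there is no failure. As
$\Delta_j(0)\ge0$, at least $\op(0,j]$ entries have joined the queue, so
there is an entry to move. Its row gets the index $0=g_j(j)$, as claimed.
\end{proof}

\subsection{The hook algorithm}

Call an entry \emph{misplaced} if its box is not the one it has in $\tau$. At
step $j$, let $h=\#\{q:b_q<j\}$ and write $j$ in column $h+1$. If $j$ is in
the first row of $T$, the algorithm fails when an entry smaller than $j$ is
misplaced. If $j$ is not in the first row of $T$ and $h>0$, it fails when no
entry is misplaced, and otherwise it moves the highest misplaced entry to
column $1$.

\begin{proof}[Proof that success is equivalent to {\rm(H)}]
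The steps $j\le b_1$ succeed and misplace nothing. An entry $j>b_1$ is
written in its correct box exactly when it is one of the $b_q$. So step
$j>b_1$ acts on the number $\delta$ of misplaced entries as follows. First,
if $j$ is one of the $a_q$, it requires $\delta=0$ and sets $\delta=1$. Next,
if $j$ is one of the $b_q$, it requires $\delta=1$ and sets $\delta=0$.

Success thus means that the $a_q$ and $b_q$ greater than $b_1$ alternate,
starting with some $a_q$, where the entry of $T$ is counted first in a tie.
There are $s-1$ such $b_q$, and $a_1\le b_1$. So the condition reads
$b_1<a_2\le b_2<\dots<a_s\le b_s$, which is (H).
\end{proof}

\section*{Index of notation}

\begin{itemize}
\item[\ref{s-components}\ ] $Y(u)$, $\B_u^T$, $\K^T$
\item[\ref{s-statement}\ ] $\Z_\tau$, $F_\tau$, $Y_I(\tau)$, $Y_I^T$,
$\tau\preceq T$
\item[\ref{s-defarcs}\ ] $r_\tau$, $r_T$, $\op$, $\cl$
\item[\ref{s-translate}\ ] $a_q$, $b_q$, (H), (R), (C)
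\item[\ref{s-column}\ ] $\omega(a)$, $\tau'$, $\tau''$
\item[\ref{s-queue}\ ] $t(a)$, $m(k,j)$, $\Delta_j$, $g_j$
\end{itemize}

\end{document}
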